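# A short proof that the (2,3,5) Rumin complex has trivial torsion in infinite-dimensional representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haller proved that the Rumin complex of the (2,3,5) nilpotent group has analytic torsion 1 in every infinite-dimensional irreducible unitary representation. We deduce this from a single transgression identity, which comes from Cartan's formula for a central vector field. The proof needs no variation of the metric, no explicit spectrum and no two-parameter asymptotics. Separately, we obtain Haller's spectra and determinants in the Schrödinger representations from matrices of size at most three.

## 1. Results

Let $\mathfrak g$ be the graded nilpotent Lie algebra with basis
$$X_1,\quad X_2,\quad X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3]$$
of degrees $1,1,2,3,3$. Let $\delta_t$ be its dilations, $G$ its simply connected group, and $\mathcal U$ its complex enveloping algebra. Put $V_q=H^q(\mathfrak g;\mathbb C)$ and $V=\bigoplus_{q=0}^5V_q$. The Rumin differentials
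$$D_q\in\mathcal U\otimes\operatorname{Hom}(V_q,V_{q+1}),\qquad q=0,\dots,4,$$
are homogeneous of degrees $k_q=1,3,2,3,1$. We extend each $D_q$ by zero to $V$ and write $D=\sum D_q$.

By Dixmier [Di, Prop. 8], the infinite-dimensional irreducible unitary representations of $G$ form two families. Each representation is determined up to equivalence by the following data.

- **Schrödinger representations** $\rho_\hbar$, with $\hbar\ne0$: here $X_3=i\hbar$ and $X_4=X_5=0$.
- **Generic representations** $\rho_{\lambda,\mu,\nu}$, with $(\lambda,\mu)\neq(0,0)$: here $X_4=i\lambda$, $X_5=i\mu$ and $X_3^2+2X_1X_5-2X_2X_4=\nu$.

Fix a graded Hermitian inner product $h$ on $V$. For such a representation $\rho$, let $\zeta_q(s)=\sum\sigma^{-s}$, summed over the nonzero singular values of $\rho(D_q)$. We show in §3 that $\zeta_q$ continues meromorphically and is regular at $0$. Define
$$\det{}_*|\rho(D_q)|=e^{-\zeta_q'(0)},\qquad \tau_h(\rho)=\prod_{q=0}^4\bigl(\det{}_*|\rho(D_q)|\bigr)^{(-1)^q}.$$

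Call $h$ *real* if it is the Hermitian extension of an inner product on $H^*(\mathfrak g;\mathbb R)$. Every $h$ induced by a graded Euclidean inner product on $\mathfrak g$ is real.

**Theorem A.** *Let $h$ be any graded Hermitian inner product on $V$.*

1. *$\tau_h(\rho_{\lambda,\mu,\nu})=1$ for every generic representation.*
2. *$\tau_h(\rho_\hbar)\,\tau_h(\rho_{-\hbar})=1$ for every $\hbar\neq0$. If $h$ is real, then $\tau_h(\rho_\hbar)=1$.*

Call a graded Euclidean inner product on $\mathfrak g$ *round* if, for orthonormal $X_1,X_2$, the vectors $X_4,X_5$ are orthogonal and of equal length. This is the condition "$b_g$ is proportional to $g$" of [H].

**Theorem B.** *Let $h$ be induced by a round inner product, and put $C=\sin\bigl(\pi(\sqrt2-1)/2\bigr)$. Then the determinants $\det_*|\rho_\hbar(D_q)|$, for $q=0,\dots,4$, are*
$$2^{1/4},\qquad 2^{3/4}C^{1/2},\qquad 2C,\qquad 2^{3/4}C^{1/2},\qquad 2^{1/4}.$$

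### Previous work

These theorems are due to Haller [H, Theorems 4 and 3], who states the last assertion of Theorem A for induced $h$. The results of [H] are applied to nilmanifolds in [H2, H3]. The only proof of Theorem A that I know is the one in [H]. It has four parts:

- the explicit Schrödinger spectra and determinants (§5 there);
- a polyhomogeneous expansion, in two asymptotic regimes, of the heat trace in $\rho_{r\lambda,r\mu,\nu}$ as a function of time and $r$ (§7);
- the resulting expansion of the zeta function as $r\to0$ (§8);
- a variation of $h$, combined with the action of $GL_2(\mathbb R)$ on the representations (§9).

A footnote in §9 of [H] gives a variant for generic representations that avoids the first part but keeps the other three.

### What is new

Our proof of Theorem A uses none of these four parts. Cartan's formula shows that changing $\nu$ is an infinitesimal conjugation of the complex. Hence the heat trace $\Theta$ that defines the torsion satisfies
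$$\lambda^2\partial_\nu\Theta=t\partial_t\Psi$$
for another heat trace $\Psi$ (§4). Integrating this identity over a half-line in $\nu$ proves part 1 (§5). Integrating it against a power of $\nu$ proves part 2 (§6). The extension to all real $h$ is a small by-product. The proof of Theorem B in §7 is independent of §§4–6.

The preliminary §3 follows [H, §6] and uses the Laplacian of Rumin and Seshadri [RuS]. We prove what we need from it. The trace manipulation in §4 is modelled on that of Ray and Singer [RaS].

## 2. Background

We use three standard results, which also underlie [H].

**(R) Rumin's construction** [R1, R2]. The operator $D$ has real coefficients and $D^2=0$. The complex is exact on the smooth vectors of every nontrivial irreducible unitary representation. It is a retract of the de Rham complex: there are chain maps
$$L:C^\infty(G)\otimes V\to\Omega^*(G),\qquad \Pi:\Omega^*(G)\to C^\infty(G)\otimes V,$$
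given by left-invariant differential operators, with $\Pi L=1$.

**(S) Heat kernels are Schwartz** ([FS, Ch. 4], [FR, Thm. 4.2.7]; for systems see [DH1, §4]). Let $A\in\mathcal U\otimes\operatorname{End}V$ be formally self-adjoint, nonnegative and homogeneous of positive degree. Suppose $A$ is *Rockland*, that is, injective on the smooth vectors of every nontrivial irreducible unitary representation $\rho$. Then each $\rho(A)$ is essentially self-adjoint. Moreover, there is a Schwartz function $k:G\to\operatorname{End}V$, independent of $\rho$, with $e^{-\rho(A)}=\rho(k)$.

The argument for systems is the same as for scalar operators. The operator $\partial_t+A$ is Rockland on $G\times\mathbb R$, hence hypoelliptic. The heat kernel, extended by zero to $t<0$, is therefore smooth away from the origin. Homogeneity turns its flatness at $t=0$ into rapid decay on $G$.

**(K) Kirillov's character formula** [CG, §§4.2–4.3]. If $k$ is a Schwartz function on $G$ and $\rho$ is irreducible and unitary, then $\rho(k)$ is trace class. Its trace is the integral of the Fourier transform of $k\circ\exp$ over the coadjoint orbit of $\rho$, with respect to Liouville measure.

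## 3. Heat traces

Put $a_q=6/k_q$ and
$$A_q=(D_q^*D_q)^{a_q},\qquad B_q=(D_qD_q^*)^{a_q},\qquad \Delta=\sum_q(A_q+B_q).$$
Then $\Delta$ is homogeneous of degree 12. It commutes with each $D_q$, each $D_q^*$, and each projection $p_q:V\to V_q$.

If a smooth vector $v$ satisfies $\rho(\Delta)v=0$, then $\rho(D)v=\rho(D^*)v=0$, so $v=0$ by exactness. Thus (S) applies to $\Delta$. By (K), $\rho(\Delta)$ has discrete positive spectrum. Its eigenspaces are finite-dimensional, consist of smooth vectors, and are preserved by $D_q$ and $D_q^*$.

For $P\in\mathcal U\otimes\operatorname{End}V$ and $t>0$, write
$$\langle P\rangle=\langle P\rangle_{\rho,t}=\operatorname{Re}\operatorname{tr}\bigl(\rho(P)\,e^{-t^{12}\rho(\Delta)}\bigr).$$
The trace exists by (K), because $\rho(P)\rho(k)=\rho(k_P)$ for a Schwartz function $k_P$ obtained by differentiating $k$. Computing it one eigenspace at a time gives
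$$\langle P^*\rangle=\langle P\rangle,\qquad \langle PR\rangle=\langle RP\rangle\quad\text{for }R=D_q\text{ or }D_q^*.\tag{1}$$

Rotating the pair $X_1,X_2$ fixes $X_3$ and rotates the pair $X_4,X_5$. Nothing so far depends on the basis. So, when treating a generic representation, we may choose the basis with $\mu=0$ and $\lambda>0$. We realize $\pi_{\lambda,\nu}=\rho_{\lambda,0,\nu}$ on $L^2(\mathbb R,dy)$ by
$$X_1=\lambda\partial_y,\qquad X_2=i\,\frac{y^2+\nu}{2\lambda},\qquad X_3=iy,\qquad X_4=i\lambda,\qquad X_5=0.\tag{2}$$
Its space of smooth vectors is $\mathcal S(\mathbb R)$, for all $\lambda>0$ and $\nu\in\mathbb R$.

If $P$ is homogeneous of degree $d$, then
$$\langle P\rangle_{\rho,t}=t^{-d}\langle P\rangle_{\rho\circ\delta_t,1},\qquad \pi_{\lambda,\nu}\circ\delta_t\cong\pi_{t^3\lambda,t^4\nu},\qquad \rho_\hbar\circ\delta_t\cong\rho_{t^2\hbar}.\tag{3}$$

For a function $\varphi(x,y,z)$ and $\lambda>0$, define
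$$(I\varphi)(\lambda,\nu)=\frac1\lambda\int_{\mathbb R}\varphi\Bigl(\frac{y^2+\nu}{2\lambda},\,y,\,\lambda\Bigr)dy.$$
If $\varphi$ is Schwartz, then $I\varphi$ is smooth. Together with its derivatives it decreases rapidly in $\nu$, locally uniformly in $\lambda$, since $\nu=2\lambda x-y^2$ on the curve of integration.

**Lemma 1.** *For each $P$ there is $\varphi\in\mathcal S(\mathbb R^3)$ such that, for all $\lambda>0$, $\nu\in\mathbb R$ and $\hbar\ne0$,*
$$\langle P\rangle_{\pi_{\lambda,\nu},1}=(I\varphi)(\lambda,\nu),\qquad \langle P\rangle_{\rho_\hbar,1}=\frac1{|\hbar|}\int_{\mathbb R}\varphi(x,\hbar,0)\,dx.$$

*Proof.* In coordinates dual to $X_1,\dots,X_5$, the two orbits and their Liouville measures are
$$\Bigl\{\bigl(\xi,\tfrac{y^2+\nu}{2\lambda},y,\lambda,0\bigr)\Bigr\},\quad \frac{d\xi\,dy}{2\pi\lambda},\qquad\text{and}\qquad \{(\xi,x,\hbar,0,0)\},\quad \frac{d\xi\,dx}{2\pi|\hbar|}.$$
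Let $F$ be the Fourier transform of $\operatorname{tr}_V k_P\circ\exp$. By (K), we may take $\varphi(x,y,z)=\frac1{2\pi}\operatorname{Re}\int F(\xi,x,y,z,0)\,d\xi$. ∎

Write $x_+=\max(x,0)$. Let $\mathcal S_+$ be the space of smooth functions on $\mathbb R^3$ which, with all their derivatives, are $O\bigl((1+x_++|y|+|z|)^{-N}\bigr)$ for every $N$. It contains each Schwartz function $\varphi$ and also its primitive
$$\tilde\varphi(x,y,z)=\int_x^\infty\varphi(x',y,z)\,dx'.$$

**Lemma 2.** *For $\varphi\in\mathcal S_+$, the function $t\mapsto(I\varphi)(t^3\lambda,t^4\nu)$ decreases rapidly as $t\to\infty$. As $t\to0$ it has an asymptotic expansion $\sum_{j\ge0}c_jt^{j-3/2}$.*

*Proof.* The first claim follows from the decay of $\varphi$ in $(y,z)$, which is uniform in $x$. For the second, put $u=\sqrt t$ and substitute $y=u^3w$:
$$(I\varphi)(t^3\lambda,t^4\nu)=\frac{t^{-3/2}}{\lambda}\int_{\mathbb R}\varphi\Bigl(\frac{w^2+u^2\nu}{2\lambda},\,u^3w,\,u^6\lambda\Bigr)dw.$$
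The integral is a smooth function of $u\in\mathbb R$, by the decay as $x\to+\infty$. It is even in $u$, as the substitution $w\mapsto-w$ shows. Apply Taylor's theorem. ∎

Write $\mathcal M\theta(s)=\int_0^\infty t^{s-1}\theta(t)\,dt$ for the Mellin transform. Suppose $\theta$ decreases rapidly at $\infty$ and has an expansion in powers $t^{\alpha}$ at $0$. Then $\mathcal M\theta$ continues meromorphically, with at most simple poles at the points $-\alpha$.

Put
$$\theta_q(t)=\sum_\sigma\exp(-t^{12}\sigma^{2a_q}),$$
summed over the nonzero singular values of $\rho(D_q)$, and put $\theta_{-1}=\theta_5=0$. On $V_q$ we have $\Delta=A_q+B_{q-1}$ and $A_qB_{q-1}=0$. Hence
$$\langle p_q\rangle=\theta_{q-1}+\theta_q.\tag{4}$$

Thus $\theta_q=\langle p_q-p_{q-1}+\dots\pm p_0\rangle$. By (3) and Lemma 1, it decreases rapidly at $\infty$. At $0$ it expands in the powers $t^{j-3/2}$ in a generic representation, by Lemma 2. In a Schrödinger representation it expands in the powers $t^{2j-2}$, by Taylor's theorem. Now
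$$\mathcal M\theta_q(s)=\frac{\Gamma(1+s/12)}{s}\,\zeta_q(s/k_q).$$
So $\zeta_q$ converges for large $\operatorname{Re}s$, continues meromorphically, and is regular at $0$.

Finally, put
$$\Theta=\sum_q(-1)^qk_q\theta_q,\qquad Z(s)=\sum_q(-1)^qk_q\,\zeta_q(s/k_q).$$
Then
$$Z(s)=\frac{s\,\mathcal M\Theta(s)}{\Gamma(1+s/12)},\qquad Z'(0)=-\log\tau_h(\rho).\tag{5}$$
To prove $\tau_h(\rho)=1$, it therefore suffices to show that $\mathcal M\Theta$ has a zero at $s=0$.

## 4. The transgression identity

**Proposition 3.** *There is $Q\in\mathcal U\otimes\operatorname{End}V$, homogeneous of degree 2, such that in the representations $\pi_{\lambda,\nu}$ the function $\Psi=\langle Q\rangle$ satisfies*
$$\lambda^2\,\partial_\nu\Theta=t\,\partial_t\Psi.\tag{6}$$

*Proof.* A dot denotes $\lambda^2\partial_\nu$, applied in the representation (2).

**Step 1: $\dot D$ is a commutator.** Since $X_4$ is central, its Lie derivative annihilates left-invariant forms. In a left-invariant frame, Cartan's formula therefore reads $d\,\iota_{X_4}+\iota_{X_4}d=X_4$. By (R), the operator $K=\Pi\,\iota_{X_4}L$ satisfies
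$$DK+KD=X_4.$$
Taking homogeneous components, we may assume that $K:V_{q+1}\to V_q$ has degree $3-k_q$.

Let $P\mapsto P'$ be the derivation of $\mathcal U$ with $X_2'=i$ and $X_j'=0$ for $j\ne2$. It exists because this linear form vanishes on $[\mathfrak g,\mathfrak g]$, and it lowers degrees by one. By (2), $\dot P=\frac\lambda2P'$ in $\pi_{\lambda,\nu}$.

Set $Y=\frac1{2i}KD'$. It preserves each $V_q$ and has degree $(3-k_q)+(k_q-1)=2$. Differentiating $D^2=0$ gives $D'D=-DD'$, so
$$DY-YD=\tfrac1{2i}(DK+KD)D'=\tfrac1{2i}X_4D'.$$
In $\pi_{\lambda,\nu}$ the right side equals $\frac\lambda2D'$. Hence
$$\dot D_q=D_qY-YD_q.\tag{7}$$

**Step 2: the derivative of the heat trace.** We need the usual formula
$$\lambda^2\partial_\nu\langle p_q\rangle=-t^{12}\langle\dot A_q+\dot B_{q-1}\rangle.\tag{8}$$
It follows from a standard convexity argument. Let $H_\nu=t^{12}\pi_{\lambda,\nu}(\Delta)$ on $L^2(\mathbb R)\otimes V_q$, and let $v$ be a unit eigenvector of $H_{\nu_0}$ with eigenvalue $b$. It is a Schwartz function, so it lies in the domain of every $H_\nu$. The inequality $e^{-x}\ge e^{-b}(1-(x-b))$ gives
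$$(e^{-H_\nu}v,v)\ge e^{-b}\bigl(1-((H_\nu-H_{\nu_0})v,v)\bigr).$$
Summing over an orthonormal eigenbasis, we get
$$\operatorname{tr}e^{-H_\nu}\ge\operatorname{tr}e^{-H_{\nu_0}}-\operatorname{tr}\bigl((H_\nu-H_{\nu_0})e^{-H_{\nu_0}}\bigr).$$
The left side is smooth in $\nu$ by Lemma 1, and the right side is a polynomial in $\nu$. They agree at $\nu_0$, so their derivatives agree there. This is (8).

**Step 3: summation.** The Leibniz rule, (1) and (7) give
$$\langle\dot A_q\rangle=\langle\dot B_q\rangle=2a_q\bigl\langle\dot D_qD_q^*(D_qD_q^*)^{a_q-1}\bigr\rangle=2a_q\langle Y(A_q-B_q)\rangle.$$
By (4), (8) and induction on $q$, we obtain $\dot\theta_q=-t^{12}\langle\dot A_q\rangle$.

Put $Q=\sum_q(-1)^qp_qY$. We have $a_qk_q=6$, and $A_q$ acts on $V_q$ while $B_q$ acts on $V_{q+1}$. Therefore
$$\dot\Theta=-12\,t^{12}\sum_q(-1)^q\langle Y(A_q-B_q)\rangle=-12\,t^{12}\langle Q\Delta\rangle=t\partial_t\langle Q\rangle.\qquad∎$$

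Recall that $\Theta=\langle P\rangle$ for a linear combination $P$ of the $p_q$. In the next two sections, $f$ and $g$ denote the Schwartz functions that Lemma 1 assigns to this $P$ and to $Q$. By (3), in $\pi_{\lambda,\nu}$ we have
$$\Theta=(If)(t^3\lambda,t^4\nu),\qquad \Psi=t^{-2}(Ig)(t^3\lambda,t^4\nu).\tag{9}$$

## 5. Proof of Theorem A, part 1

Integrate (6) from $\nu$ to $+\infty$, where $\Theta$ tends to zero. This gives
$$\lambda^2\Theta=-t\partial_tW,\qquad W(t)=\int_\nu^\infty\Psi\,d\nu'=2\lambda\,t^{-3}(I\tilde g)(t^3\lambda,t^4\nu).$$
By Lemma 2, $W$ decreases rapidly at $\infty$ and expands at $0$ in the powers $t^{j-9/2}$. There is no constant term, so $\mathcal MW$ is regular at $0$. Integration by parts for large $\operatorname{Re}s$ gives
$$\lambda^2\mathcal M\Theta(s)=s\,\mathcal MW(s).$$
Thus $\mathcal M\Theta$ has a zero at $0$, and $\tau_h(\pi_{\lambda,\nu})=1$ by (5). ∎

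## 6. Proof of Theorem A, part 2

By (9), identity (6) at $t=1$ reads
$$\lambda^2\partial_\nu If=(3\lambda\partial_\lambda+4\nu\partial_\nu-2)\,Ig,\qquad\lambda>0.\tag{10}$$
We integrate it against two weights $\chi(-\nu)$, using the change of variables
$$\int_{\mathbb R}\chi(-\nu)\,(I\varphi)(\lambda,\nu)\,d\nu=2\iint\chi(y^2-2\lambda x)\,\varphi(x,y,\lambda)\,dx\,dy.$$
The right side makes sense at $\lambda=0$, where the Schrödinger representations lie.

**The weight $1$.** Put $g_0(z)=\iint g(x,y,z)\,dx\,dy$. Integrating (10) over $\nu$ gives $(3\lambda\partial_\lambda-6)g_0(\lambda)=0$. So $g_0(\lambda)$ is a multiple of $\lambda^2$ for $\lambda>0$. Since $g_0$ is Schwartz, this multiple is zero. In particular,
$$\iint g_{zz}(x,y,0)\,dx\,dy=0.\tag{11}$$

**The weight $(-\nu)_+^s$, for real $s>2$.** Put
$$J_\varphi(\lambda,s)=\iint(y^2-2\lambda x)_+^s\,\varphi(x,y,\lambda)\,dx\,dy.$$
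Integrating (10) by parts against this weight gives
$$\lambda^2s\,J_f(\lambda,s-1)=(3\lambda\partial_\lambda-6-4s)\,J_g(\lambda,s),\qquad\lambda>0.$$
As functions of $\lambda\in\mathbb R$, $J_f(\lambda,s-1)$ is continuous and $J_g(\lambda,s)$ is $C^2$. Compare the coefficients of $\lambda^2$ as $\lambda\downarrow0$, and divide by $s$:
$$\begin{aligned}J_f(0,s-1)&=-2\,\partial_\lambda^2J_g(0,s)\\&=-2\iint\Bigl(|y|^{2s}g_{zz}-4s\,x\,|y|^{2s-2}g_z+4s(s-1)\,x^2|y|^{2s-4}g\Bigr)\Big|_{z=0}dx\,dy.\end{aligned}$$

For $\psi\in\mathcal S(\mathbb R)$, the integral $\int|y|^\alpha\psi(y)\,dy$ continues meromorphically in $\alpha$. Its poles lie only at negative odd integers, because only the even part of $\psi$ contributes. Hence the second and third terms above vanish when continued to $s=0$, owing to their factor $s$. The first vanishes there by (11). So the continuation of $J_f(0,s-1)$ has a zero at $s=0$.

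In $\rho_\hbar$, Lemma 1 and (3) give
$$\Theta_\hbar(t)=\frac1{t^2|\hbar|}\int f(x,t^2\hbar,0)\,dx.$$
Substituting $y=\pm t^2\hbar$, we find
$$\mathcal M(\Theta_\hbar+\Theta_{-\hbar})(4s)=\tfrac12|\hbar|^{-2s}\iint|y|^{2s-2}f(x,y,0)\,dx\,dy=\tfrac12|\hbar|^{-2s}J_f(0,s-1).$$
This has a zero at $s=0$. By (5), $\tau_h(\rho_\hbar)\tau_h(\rho_{-\hbar})=1$.

Finally, $\rho_{-\hbar}$ is the complex conjugate of $\rho_\hbar$, and $D$ is real. If $h$ is real, complex conjugation is antiunitary and intertwines $\rho_\hbar(D_q)$ with $\rho_{-\hbar}(D_q)$. The two torsions are then equal and positive, so both are 1. ∎

## 7. Proof of Theorem B

We use three further standard facts about the Rumin complex: its invariance under graded automorphisms, its Hodge duality [R1, R2], and its explicit matrices [DH2, Example 4.21]. Hodge duality gives $\zeta_q=\zeta_{4-q}$ for induced $h$, so it suffices to treat $q\le2$.

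### Reduction to ladder operators

Choose $X_1,X_2$ orthonormal; this only rescales $\hbar$. Let $\chi^j$ be the basis dual to the $X_j$, and write $\chi^{14}=\chi^1\wedge\chi^4$ and so on. We use the following bases of $V_0,\dots,V_3$, in which the matrices of $D$ are listed in [H, §3.3]:
$$1;\qquad \chi^1,\ \chi^2;\qquad \chi^{14},\ \tfrac{\chi^{15}+\chi^{24}}{\sqrt2},\ \chi^{25};\qquad \chi^{134},\ \tfrac{\chi^{135}+\chi^{234}}{\sqrt2},\ \chi^{235}.$$

The graded automorphisms form the group $GL_2(\mathbb R)$. The invariance of $D$ is an algebraic identity, so it extends to $GL_2(\mathbb C)$. The subgroup $U(2)$ preserves the Hermitian extension of a round inner product, and hence preserves $h$. Up to characters, $V_0,\dots,V_3$ are the irreducible $U(2)$-modules $\operatorname{Sym}^0,\operatorname{Sym}^1,\operatorname{Sym}^2,\operatorname{Sym}^2$, with their standard bases. By Schur's lemma, each displayed basis is orthonormal up to a constant factor.

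These factors, and the value of $\hbar$, only multiply the singular values of each $D_q$ by a constant. We shall find $\zeta_q(0)=0$, so such constants do not affect the determinants. We therefore take the bases orthonormal and $\hbar=1$, with $X_1=\partial_y$ and $X_2=iy$.

The ladder operators
$$a=\frac{X_1-iX_2}{\sqrt2},\qquad b=a^*=-\frac{X_1+iX_2}{\sqrt2}$$
arise from $X_1,X_2$ by a matrix in $U(2)$, and $[a,b]=1$. Up to unitary equivalence, we may thus substitute $(a,b,1,0,0)$ for $(X_1,\dots,X_5)$ in the matrices of $D$. This gives
$$D_0=\begin{pmatrix}a\\b\end{pmatrix},\qquad D_1=\begin{pmatrix}-a^2b-a&a^3\\-\sqrt2\,ab^2&\sqrt2\,ba^2\\-b^3&b^2a-b\end{pmatrix},$$
$$D_2=\begin{pmatrix}-ab-1&a^2/\sqrt2&0\\-b^2/\sqrt2&-3/2&a^2/\sqrt2\\0&-b^2/\sqrt2&ba-1\end{pmatrix}.$$

Let $e_n$, $n\ge0$, be the Hermite basis, so that $ae_n=\sqrt n\,e_{n-1}$ and $be_n=\sqrt{n+1}\,e_{n+1}$. The three operators split into orthogonal blocks indexed by $n\ge-2$. The components of block $n$ are spanned by
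$$e_n\ \longrightarrow\ (e_{n-1},e_{n+1})\ \longrightarrow\ (e_{n-2},e_n,e_{n+2})\ \longrightarrow\ (e_{n-2},e_n,e_{n+2}),$$
where entries with negative index are omitted. Write $m=2n+1$.

### The singular values

**The operator $D_0$.** Since $D_0^*D_0=ab+ba$, its singular values are $\sqrt m$ for $m=1,3,5,\dots$

**The operator $D_1$.** For $n\ge1$ its block is the rank-one matrix
$$\begin{pmatrix}\sqrt{n^2-1}\\\sqrt{2n(n+1)}\\\sqrt{n(n+2)}\end{pmatrix}\begin{pmatrix}-\sqrt{n+1}&\sqrt n\end{pmatrix},$$
of norm $\sqrt{m(m^2-2)}$. Block $0$ is zero, and block $-1$ sends $(0,e_0)$ to $(0,0,-e_1)$. So the nonzero singular values are
$$\sqrt{m\,|m^2-2|},\qquad m=1,3,5,\dots$$

**The operator $D_2$.** After we change the sign of the middle row, its block is the symmetric matrix
$$\begin{pmatrix}-n&\alpha&0\\\alpha&3/2&-\beta\\0&-\beta&n+1\end{pmatrix},\qquad \alpha=\sqrt{\tfrac{n(n-1)}2},\quad \beta=\sqrt{\tfrac{(n+1)(n+2)}2}.$$
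The characteristic polynomial is $x\bigl(x^2-\frac52x-\frac12(m^2-2)\bigr)$.

For $n=0,1$ we have $\alpha=0$, and omitting the first row and column removes the eigenvalues $0$ and $-1$, respectively. For $n=-1,-2$ only the last entry is present, and it restores exactly these two eigenvalues. So the nonzero singular values are
$$\tfrac14\Bigl|\sqrt{8m^2+9}\pm5\Bigr|,\qquad m=1,3,5,\dots$$

### The determinants

From now on $m$ runs over the positive odd integers. The function
$$\ell(s)=\sum_m m^{-s}=(1-2^{-s})\zeta_{\rm Riem}(s)$$
satisfies $\ell(0)=0$ and $\ell'(0)=-\frac12\log2$. Put $c_m=|1-2/m^2|$. Euler's product for the cosine gives
$$\prod_mc_m=|\cos(\pi/\sqrt2)|=C.$$

The two singular values of $D_2$ indexed by $m$ have product $m^2c_m/2$ and ratio $1+O(1/m)$. They can therefore be written as $m\sqrt{c_m/2}\,e^{\pm r_m}$ with $r_m=O(1/m)$. Hence
$$\begin{aligned}\zeta_0(s)&=\ell(s/2),\\ \zeta_1(s)&=\ell(3s/2)+\sum_m m^{-3s/2}\bigl(c_m^{-s/2}-1\bigr),\\ \zeta_2(s)&=2^{1+s/2}\Bigl[\ell(s)+\sum_m m^{-s}\bigl(c_m^{-s/2}\cosh(sr_m)-1\bigr)\Bigr].\end{aligned}$$
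In both sums the factor in parentheses is $O(m^{-2})$, uniformly for bounded $s$. So the sums converge normally near $s=0$, and we may evaluate and differentiate them term by term. This gives $\zeta_q(0)=0$ and
$$-\zeta_0'(0)=\tfrac14\log2,\qquad -\zeta_1'(0)=\tfrac34\log2+\tfrac12\log C,\qquad -\zeta_2'(0)=\log2+\log C.$$
Theorem B follows. ∎
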